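# Cancelling the onset of homoclinic chaos. Application to one well of a bistable potential

Claude

*Autonomous unpublished manuscript*

PACS 05.45

**Abstract**

We study how far a periodic modulation of one parameter can raise the threshold of homoclinic chaos of a forced oscillator with small damping $\delta$. In a general one-dimensional problem, $n$ harmonics bring the threshold to order at least $\delta^{1/(n+1)}$. For the Duffing–Holmes potential we prove that this construction converges as $n\to\infty$. By modulating either the linear or the cubic coefficient, the separatrix of a chosen well can be made to survive the forcing exactly, and the threshold of that well then stays above a positive constant as $\delta\to0$. A single resonant harmonic cannot go beyond order $\delta^{1/2}$, except possibly at isolated frequencies. If both wells are to be protected, the best possible gain is the factor $\pi/2$.

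---

A weak periodic modulation of a parameter is a standard way to delay homoclinic chaos without feedback [1,2]. Cicogna and Fronzoni [3] determined the phase of a resonant harmonic that raises the threshold, in a general one-dimensional problem and for the Duffing–Holmes potential, and found a shift linear in the modulation amplitude. Later work treated other resonances [4] and optimized or non-harmonic waveforms [5,6]. The analytical prescriptions in these papers come from the first-order Melnikov function. They locate the threshold only while the square of the forcing amplitude $\gamma$ is negligible compared with the damping $\delta$. Higher-order Melnikov functions are available [7], but we know of no result in which modulating one coefficient keeps the threshold away from zero as $\delta\to0$.

This note gives such a result. We first cancel the splitting of the separatrix to any finite order in a general problem. We then show that, for the Duffing–Holmes potential, the resulting series converges and cancels the splitting exactly. Finally we determine the limits of a single harmonic and of the protection of both wells.

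Several ideas come from earlier work. Hamiltonian control [8] restores invariant barriers by adding a control term, whose dependence on the phase-space variables is part of the solution. Here that dependence is prescribed, and only one function of time is free. Unsplit separatrices in non-integrable systems are known for piecewise linear maps [9]. The link between the Melnikov function and the complex-time poles of the separatrix is developed in [10], and working near those poles is standard in the theory of exponentially small splitting [11]. We use a nonlinear form of that link, with the position of the pole as the variable.

---

Consider first the general equation

$$\ddot x=f(x)-\delta\dot x+\gamma\cos\omega t+m(t)\,g(x),\tag{1}$$

where $f=-V'$ and $g$ are real analytic and $m$ has period $T=2\pi/\omega$. We assume $f(0)=0$, $f'(0)>0$, and that the unperturbed equation has a homoclinic orbit $q(t)=q(-t)>0$ with turning point $q(0)=a$, $V'(a)>0$. Time averages are denoted by $\langle\cdot\rangle$. The letter $\varepsilon$ denotes the size of the perturbation, always small, and $C$ denotes constants independent of it.

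The operator $\mathcal Ly=\ddot y-f'(q)y$, with the condition $\dot y(0)=0$, is invertible on bounded functions on each half-line, because its only bounded solutions are multiples of $\dot q$ and $\ddot q(0)\ne0$. So for each $t_0$ there is a unique solution $x^s$ of (1) that is uniformly close to $q(t-t_0)$ for $t\ge t_0$ and has $\dot x^s(t_0)=0$. Likewise there is a unique such solution $x^u$ for $t\le t_0$. These solutions fill one branch of the stable and of the unstable manifold of the saddle periodic orbit. They depend analytically on the parameters, and also on complex $t_0$ when $m$ is holomorphic in a strip. The exact splitting is

$$D(t_0)=\xi^u(t_0)-\xi^s(t_0),\qquad \xi^{u,s}(t_0)=x^{u,s}(t_0).\tag{2}$$

To first order, $V'(a)D$ equals the Melnikov function [12]

$$M(t_0)=\int_{-\infty}^{\infty}\dot q(\sigma)\big[-\delta\dot q(\sigma)+\gamma\cos\omega(t_0+\sigma)+m(t_0+\sigma)g(q(\sigma))\big]d\sigma .\tag{3}$$

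We need two standard facts about $D$. At time $t$, the unstable and stable arcs, each taken from the saddle to its turning point, and the segment $[\xi^u(t),\xi^s(t)]$ of the axis $\dot x=0$ bound a region $U_t$. It is close to the interior of the unperturbed loop.

First, if $D<0$ everywhere, orbits cross the segment inwards and cannot cross the arcs, so $U_t$ is trapping. The unstable branch enters its interior and stays there. It cannot return to the saddle, since the local stable manifold does not meet that interior. So the branch contains no homoclinic orbit, however many turns are allowed. A zero of $D$ gives a homoclinic orbit, and for $\delta>0$ the case $D>0$ is excluded by the contraction of area. For a given law $m=m(t;\gamma)$ we therefore define the threshold $\gamma_c(\delta)$ as the infimum of the $\gamma>0$ at which $D$ has a zero.

Second, for $\delta=0$ the equation has a Hamiltonian $H(x,y,t)$, with $y=\dot x$. The exact form $d(y\,dx-H\,dt)$ vanishes on surfaces made of orbits. Integrating it over the closed surface swept out by $\partial U_t$ gives $\langle H(\xi^u,0,t)-H(\xi^s,0,t)\rangle=0$, that is,

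$$\langle\kappa D\rangle=0\quad\text{with a weight}\quad \kappa(t)=1+O(\varepsilon)>0 .\tag{4}$$

In particular $D$ has a real zero when $\delta=0$.

Now suppose that the numbers

$$J_k=\int_{-\infty}^{\infty}\dot q\,g(q)\,e^{ik\omega\sigma}d\sigma\tag{5}$$

are nonzero for $1\le k\le n$. Then there are real trigonometric polynomials $m^{(j)}$, of degree at most $j$ and zero mean, such that

$$m=\sum_{j=1}^n\gamma^jm^{(j)}(t)\quad\text{gives}\quad D|_{\delta=0}=O(\gamma^{n+1}).\tag{6}$$

Indeed, suppose the terms of order below $j$ have been chosen, so that $D=\gamma^jD_j+O(\gamma^{j+1})$. With $t=t_0+\sigma$, the coefficient of $\gamma^i$ in (1) has degree at most $i$ in $e^{\pm i\omega t_0}$, and $\mathcal L$ does not depend on $t_0$. Hence $D_j$ has degree at most $j$. By (4) its mean is zero. Adding $\gamma^jm^{(j)}$ changes its $k$-th Fourier coefficient by $J_k\hat m^{(j)}_k/V'(a)$, so $D_j$ can be cancelled. If no $J_k$ with $k\ge1$ vanishes, this determines every $m^{(j)}$ uniquely among functions of zero mean.

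With damping, (3) and (6) give $D=O(\gamma^{n+1})-\delta\,[\,b+O(\gamma+\delta)]$ with $b>0$. For small $\delta$ it follows that

$$\gamma_c(\delta)\ \ge\ c_n\,\delta^{1/(n+1)},\qquad c_n>0 .\tag{7}$$

The case $n=1$ is the prescription of [3] with the amplitude tuned to the forcing. The limit $n\to\infty$ is not immediate. The $J_k$ decay exponentially, so each step divides by an exponentially small number, and direct estimates do not give convergence.

---

We turn to the Duffing–Holmes potential. After rescaling $x$ and $t$,

$$f(x)=x-2x^3,\qquad q=\operatorname{sech}t,\qquad V'(a)=1,\qquad g(x)=x\ \text{ or }\ g(x)=-2x^3 .\tag{8}$$

These are the two modulations of [3]. With $\Omega=k\omega$ we have $\int\dot q\,e^{i\Omega\sigma}d\sigma=-i\pi\Omega\operatorname{sech}(\pi\Omega/2)$ and, respectively,

$$J_k=-\frac{i\pi\Omega^2}{2\sinh(\pi\Omega/2)},\qquad J_k=\frac{i\pi\Omega^2(\Omega^2+4)}{12\sinh(\pi\Omega/2)} .\tag{9}$$

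None of these vanishes, and $m^{(1)}=\mu\cos\omega t$, where respectively

$$\mu=-\frac2\omega\tanh\frac{\pi\omega}2,\qquad \mu=\frac{12}{\omega(\omega^2+4)}\tanh\frac{\pi\omega}2 .\tag{10}$$

We prove convergence in five steps. The first four concern the undamped equation with linear modulation and a general real forcing,

$$\ddot x=(1+m(t))x-2x^3+F(t).\tag{11}$$

Let $\mathcal A_j$ be the Banach algebra of $T$-periodic functions with norm

$$\|h\|_j=\sum_k(1+|k|)^je^{3|k|\omega}|\hat h_k| .\tag{12}$$

Its elements are holomorphic for $|\operatorname{Im}t|<3$. Put $\ell(s)=\min(1,|s|)$. Real translations are isometries, and $\|h(\cdot+s)-h\|_0\le C\ell(s)\|h\|_1$. We take $\varepsilon=\|m\|_1+\|F\|_0$.

*(i) Solutions with a prescribed pole.* The orbit $q$ has a pole at $i\pi/2$. We look for solutions with a pole at $t=\tau$, in the form

$$x(\tau+s)=-i\,[u_0(s)+w(s,\tau)],\qquad u_0=1/\sinh s .$$

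Note that $-iu_0(\sigma-i\pi/2)=q(\sigma)$. With primes denoting $d/ds$, Eq. (11) becomes

$$Lw\equiv w''-(1+6u_0^2)w=m(\tau+s)u_0+iF(\tau+s)+N,\qquad N=w\,[m(\tau+s)+6u_0w+2w^2].\tag{13}$$

The operator $L$ has the solutions

$$\phi=-u_0'=\frac{\cosh s}{\sinh^2s},\qquad \psi=\phi\int_0^s\phi^{-2},\qquad \phi\psi'-\phi'\psi=1 .\tag{14}$$

Near $0$ they behave like $s^{-2}$ and $s^3/5$. At infinity they have sizes $e^{-|s|}$ and $e^{|s|}$. For $s>0$ put

$$\mathcal Gh=-\phi\int_0^s\psi h-\psi\int_s^\infty\phi h ,$$

and define $\mathcal G$ by reflection for $s<0$. Then $L\mathcal Gh=h$. For bounded $h$ we have $|\mathcal Gh|\le C\ell^2\sup|h|$ and $|(\mathcal Gh)'|\le C\ell\sup|h|$.

Set $w=-\frac16m(\tau)\tanh s+v$. Then

$$Lv=[m(\tau+s)-m(\tau)]u_0+iF(\tau+s)+\tfrac16m(\tau)\,[L\tanh s+6u_0]+N,\tag{15}$$

$$N=w\,\big\{[m(\tau+s)-m(\tau)]+m(\tau)(1-\operatorname{sech}s)+6u_0v+2w^2\big\}.\tag{16}$$

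Regard $v(s,\cdot)$ as an element of $\mathcal A_0$ for each real $s\ne0$. Let $\mathcal E$ be the space of continuous such functions with $\sup_s\|v(s)\|_0/\ell(s)^2<\infty$.

The first three terms on the right of (15) are $O(\varepsilon)$ in $\mathcal A_0$, uniformly in $s$. Both factors in (16) are $O(\ell)$. So $N$ is a continuous polynomial map $\mathcal A_1\times\mathcal E\to\mathcal E$, with terms of degree two and three. Apply $\mathcal G$ to (15). The implicit function theorem gives a solution $v\in\mathcal E$, analytic in $(m,F)$, with

$$\|v\|_0\le C\varepsilon\ell^2,\qquad \|v'\|_0\le C\varepsilon\ell .$$

Since $\phi\,\ell^2$ is integrable,

$$\mathcal N(m,F)=\int_{-\infty}^{\infty}\phi(s)N(s,\cdot)\,ds$$

is an analytic map into $\mathcal A_0$, of order $\varepsilon^2$.

*(ii) An equation without small divisors.* Let $M$ be the Melnikov function of (11), and define

$$\Theta(\tau)=M(\tau-i\pi/2)+\mathcal N(\tau).\tag{17}$$

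Its Fourier series shows that $\Theta$ is holomorphic for $|\operatorname{Im}\tau|<3$. For $k>0$, the shift by $i\pi/2$ multiplies $J_k$ by $e^{\pi\Omega/2}$ and so removes its exponential decay. By (9), the conditions $\hat\Theta_k=0$ for $k>0$ read

$$\hat m_k=-\frac2\Omega\tanh\frac{\pi\Omega}2\;\hat F_k+\frac{1-e^{-\pi\Omega}}{i\pi\Omega^2}\,\hat{\mathcal N}_k(m,F).\tag{18}$$

Complete them by $\hat m_{-k}=\overline{\hat m_k}$ and $\hat m_0=c$, where $c$ is a small real number. Both multipliers in (18) map $\mathcal A_0$ boundedly into $\mathcal A_1$, and $\mathcal N=O(\varepsilon^2)$. The implicit function theorem, in the real Banach space of real elements of $\mathcal A_1$, gives a unique small solution

$$m=\mathcal M(F,c),$$

which is real analytic in $(F,c)$. We must show that this $m$ makes $D$ vanish.

*(iii) $\Theta$ measures the splitting.* We claim that for $|\operatorname{Im}\tau-\pi/2|<1/4$ there is a holomorphic function $t^-(\tau)=\tau-i\pi/2+O(\varepsilon)$, with $t^-(\tau+T)=t^-(\tau)+T$, such that

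$$D(t^-(\tau))=\Theta(\tau)\,[1+O(\varepsilon)].\tag{19}$$

Fix such a $\tau$. Write $w^\pm,v^\pm$ for the solutions of step (i) on $\pm s>0$.

We first continue $v^+$ below the pole, along the arcs $s=re^{-i\vartheta}$ with $0\le\vartheta\le\pi$ and $0<r\le1$. The bounds on (15) and (16) hold pointwise there, since $m$ is holomorphic. The quantity $Y=(|v^+|+|s\,{v^+}'|)/r^2$ satisfies $Y(0)\le C\varepsilon$. By (15), it satisfies $dY/d\vartheta\le C(Y+\varepsilon)$ as long as $Y\le1$, uniformly in $r$. Gronwall's inequality gives $v^+=O(\varepsilon|s|^2)$, and hence $N=O(\varepsilon^2|s|^2)$, on the lower half of the unit disc.

Away from the poles of $u_0$, ordinary continuous dependence along paths of bounded length applies. It continues $w^+$ to the simply connected set

$$S^+=\{-\tfrac52\le\operatorname{Im}s\le0,\ \operatorname{Re}s\ge-2,\ |s|\ge1\}$$

and $w^-$ to its mirror image $S^-$. On these sets $w^\pm$ and their derivatives are $O(\varepsilon)$ and holomorphic in $\tau$.

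On $[-1,0)$ put $\Delta=w^--w^+$ and $W=\phi\Delta'-\phi'\Delta$. We have $(\phi w'-\phi'w)'=\phi Lw$, and $\phi w'-\phi'w$ vanishes at infinity. Therefore

$$W(-r)=\int_{\Gamma_r}\phi\,\big[m(\tau+s)u_0+iF(\tau+s)+N\big]\,ds.\tag{20}$$

Here $\Gamma_r$ is the real axis indented below $0$ by a half-circle of radius $r$, and $N$ is evaluated at $w^-$ on the left ray and at $w^+$ on the rest.

In the first two terms of (20), move the contour to $s=\sigma-i\pi/2$, where $u_0=iq$ and $\phi=-i\dot q$. They give $M(\tau-i\pi/2)$. In the third term $\phi N$ is bounded near $0$, so the half-circle contributes $O(r)$. Hence $W(-r)\to\Theta(\tau)$ as $r\to0$.

By (13), $L\Delta=P\Delta$ with $P=O(\varepsilon)$, both on $[-1,0)$ and on $S^+\cap S^-$. Since $\Delta=O(s^2)$,

$$\Delta=\phi\int_0^sW\phi^{-2},\qquad W=\Theta+\int_0^s\phi P\Delta .$$

On $[-1,0)$ the first formula gives $|\Delta|\le|\psi|\sup|W|$, and the second then gives $W=\Theta[1+O(\varepsilon)]$. Continuing the linear equation from $s=-1$, we obtain

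$$\Delta=\Theta\,[\psi+O(\varepsilon)],\qquad \Delta'=\Theta\,[\psi'+O(\varepsilon)]\qquad\text{for } |s+i\pi/2|\le\tfrac12 .\tag{21}$$

At the centre of this disc $\phi=0$ and $\phi'=i$, so $\psi=i$ by (14).

Now let $x^\pm=-i(u_0+w^\pm)$, viewed as functions of $t=\tau+s$. On the disc they are $O(\varepsilon)$-close to $q(t-\tau+i\pi/2)$. So each has a unique critical point $t^\pm(\tau)=\tau-i\pi/2+O(\varepsilon)$, holomorphic in $\tau$.

The solution $x^+$ stays uniformly close to $q(t-t^+)$ on the horizontal half-line to the right of $t^+$. By uniqueness it is the solution $x^s$ with $t_0=t^+$. In the same way $x^-$ is the solution $x^u$ with $t_0=t^-$. Thus

$$D(t^-)=[x^-(t^-)-x^+(t^-)]+[x^+(t^-)-x^+(t^+)]+[\xi^s(t^+)-\xi^s(t^-)].$$

By (21), the first bracket is $-i\Delta=\Theta[1+O(\varepsilon)]$, and $t^--t^+=O(|\Theta|)$. The second bracket is $O(|t^--t^+|^2)=O(\varepsilon|\Theta|)$, because $t^+$ is a critical point of $x^+$. The third is $O(\varepsilon|\Theta|)$, because $\xi^s=1+O(\varepsilon)$ for $|\operatorname{Im}t_0|<1$ and Cauchy's estimate applies. This proves (19).

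*(iv) Half of the Fourier conditions suffice.* Take $m=\mathcal M(F,c)$ and suppose that $D\not\equiv0$. By (4), $D$ has $Z\ge1$ real zeros per period, counted with multiplicity. Choose $\beta\in(0,1/8)$ so that it has no other zeros in $|\operatorname{Im}t_0|\le\beta$.

Follow the lines $\operatorname{Im}t_0=\pm\beta$ from left to right over one period. The winding numbers of $D$ along them are opposite, because $D$ is real on the real axis. By the argument principle, the lower one exceeds the upper one by $Z$. So the lower one equals $Z/2>0$.

By (19), $\Theta$ has the same positive winding number along the preimage of the lower line under $t^-$. But $\hat\Theta_k=0$ for $k>0$, so $\Theta$ is a holomorphic function of $z=e^{-i\omega\tau}$ in the whole disc $|z|<e^{3\omega}$. In the variable $z$ that preimage is a simple closed curve, traversed clockwise. The winding number is therefore minus the number of zeros enclosed, and cannot be positive. This contradiction shows that $D\equiv0$.

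The choice $F=\gamma\cos\omega t$, $c=0$ settles the case $g=x$.

*(v) Modulation of the cubic term.* For $g=-2x^3$ and $\delta=0$, make the Liouville substitution

$$x=\frac{\rho(\eta)X(\eta)}{\lambda},\qquad \frac{dt}{d\eta}=\rho^2,\qquad 1+m=\lambda^2\rho^{-6},$$

with $\lambda$ constant. With primes now denoting $d/d\eta$, Eq. (1) becomes

$$X''=\big[\rho^4+\rho\,(1/\rho)''\big]X-2X^3+\gamma\lambda\rho^3\cos\omega t(\eta).\tag{22}$$

For small real $p\in\mathcal A_3$ of zero mean, take

$$\rho=\frac{1+p}{\langle(1+p)^2\rangle^{1/2}},\qquad \lambda=\langle\rho^{-4}\rangle^{-1/2},$$

and let $t(\eta)-\eta$ be the zero-mean primitive of $\rho^2-1$. Then $m$ is $T$-periodic in $t$ and has zero mean in $t$. Equation (22) has the form (11), with modulation $\tilde m[p]=4p-p''+O(p^2)\in\mathcal A_1$ and forcing $\gamma\tilde F[p]\in\mathcal A_0$. Both are analytic in $p$.

By step (iv), the separatrix is unsplit if

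$$\tilde m[p]=\mathcal M\big(\gamma\tilde F[p],\langle\tilde m[p]\rangle\big).\tag{23}$$

The means of the two sides agree automatically. At $p=0$, $\gamma=0$, the derivative in $p$ of their difference is $p\mapsto4p-p''$. This is an isomorphism between the zero-mean parts of $\mathcal A_3$ and $\mathcal A_1$. So (23) has a solution analytic in $\gamma$, and it gives a modulation $m$ that is jointly analytic in $t$ and $\gamma$.

In both cases we have found an analytic family $m(t;\gamma)$, of zero mean, with $D\equiv0$ at $\delta=0$. By the uniqueness noted after (6), its Taylor coefficients are the $m^{(j)}$. With this same modulation, $D$ is analytic in $(\gamma,\delta)$ and vanishes at $\delta=0$. Since $\int\dot q^2=2/3$, Eq. (3) gives

$$D(t_0)=-\delta\,\big[\tfrac23+O(|\gamma|+\delta)\big]\tag{24}$$

uniformly in $t_0$. We have proved the following.

**Theorem.** *For every $\omega>0$, and for either modulation in (8), there are $\gamma_0,\delta_0>0$ with these properties. For $|\gamma|\le\gamma_0$ the series*

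$$m(t;\gamma)=\gamma\mu\cos\omega t+\sum_{j\ge2}\gamma^jm^{(j)}(t)$$

*converges uniformly to a real analytic $T$-periodic modulation of zero mean, which does not depend on $\delta$. For $\delta=0$, the right branches of the stable and unstable manifolds of the saddle coincide. For every $0<\delta\le\delta_0$, the right unstable branch contains no homoclinic orbit, and the region $U_t$ traps the motion in the right well. In particular*

$$\gamma_c(\delta)\ge\gamma_0\qquad\text{for all }0<\delta\le\delta_0 .$$

Without modulation the threshold is asymptotic to $R_0\delta$, where $R_0=2/(3K)$ and $K=\pi\omega\operatorname{sech}(\pi\omega/2)$. The gain is therefore unbounded as $\delta\to0$. The left well is protected instead by using $m(t;-\gamma)$. For $g=x$, steps (i)–(iv) cover any small real forcing in $\mathcal A_0$, including one with a static asymmetry.

---

The higher harmonics are needed for this result. To see this, we compute the second-order splitting left by $m=\gamma\mu\cos\omega t$.

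Put $E=e^{i\omega\sigma}$ and $h=1+\mu g(q)$. At order $\gamma$, the solutions $x^u$ and $x^s$ have the common correction $\operatorname{Re}(e^{i\omega t_0}y)$, where $y$ is bounded, $\mathcal Ly=hE$ and $\dot y(0)=0$. At infinity $y-y_\infty E$ decays exponentially, with $y_\infty=-1/(1+\omega^2)$. The coefficient of $\gamma^2e^{2i\omega t_0}$ in $D$ is

$$\frac14\int\dot q\,\big[\mu g'(q)Ey+\tfrac12f''(q)y^2\big]d\sigma=-\frac{i\omega}4Q(\omega),\qquad Q=\int\big(hEy-y_\infty E^2\big)d\sigma .\tag{25}$$

The equality holds because the integrand on the left differs from $-i\omega(hEy-y_\infty E^2)$ by the derivative of

$$hEy-\tfrac12\dot y^2+\tfrac12f'(q)y^2-\tfrac12y_\infty E^2,$$

which vanishes at $\pm\infty$.

The function $y-y_\infty E$ solves an equation with an exponentially decaying source that is analytic in $\omega$. So $Q$ is analytic on the real axis, including $\omega=0$. It is real, since $y(-\sigma)=\overline{y(\sigma)}$. At $\omega=0$ the solutions are explicit:

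- For $g=x$: $h=1-\pi q$, $\ y=2q^2-1-\frac\pi2(q+\sigma\dot q)$, and $Q(0)=4+\pi^2/2$.
- For $g=-2x^3$: $h=1-3\pi q^3$, $\ y=2q^2-1-\frac{3\pi}4q$, and $Q(0)=4+3\pi^2/2$.

Hence $Q(\omega)\ne0$ outside a discrete set of frequencies.

Any small resonant harmonic can be written as $m=\gamma\mu\cos\omega t+\operatorname{Re}(\zeta e^{i\omega t})$ with small complex $\zeta$. For such a modulation,

$$D=\operatorname{Re}(J_1\zeta e^{i\omega t_0})+\tfrac12\gamma^2\omega Q\sin2\omega t_0+O(\delta+|\zeta|^2+|\zeta|\gamma+\gamma^3).\tag{26}$$

For a real function of zero mean, both the maximum and minus the minimum are at least the modulus of each Fourier coefficient. So if $Q\ne0$, $D$ changes sign as soon as $\gamma^2\ge C\delta$, whatever the small amplitude and the phase. Together with (7), this shows that *at these frequencies the best threshold obtainable with one resonant harmonic in one coefficient has exact order $\delta^{1/2}$.*

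It was observed in [3] that a resonant modulation helps one well and harms the other. For the modulation of the Theorem at $\delta=0$, the splitting of the left loop is $-2\gamma K\sin\omega t_0+O(\gamma^2)$. That loop has transversal homoclinic points, so the modulated system is not an autonomous one in other coordinates.

No choice of small modulations avoids this conflict. Allow both terms $m_1(t)x-2m_3(t)x^3$, with arbitrary continuous $T$-periodic $m_1$ and $m_3$. Let $\varepsilon$ bound $\gamma$, $\delta$, $|m_1|$ and $|m_3|$, with no assumption on their ratios. The reflection $x\to-x$ only changes the sign of $\gamma$. So the splittings of the two loops are

$$D^\pm=D_0(t_0)\pm\gamma K\sin\omega t_0-\tfrac23\delta+O\big(\varepsilon(\gamma+\delta)\big),\tag{27}$$

where $D_0$ is the exact splitting at $\gamma=\delta=0$. If both are negative, then

$$D_0+\gamma K|\sin\omega t_0|\le\tfrac23\delta+O\big(\varepsilon(\gamma+\delta)\big).$$

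Averaging with the weight $\kappa$ of (4) removes $D_0$ and gives

$$\frac\gamma\delta\ \le\ \frac\pi2\,R_0\,[1+O(\varepsilon)].\tag{28}$$

The constant $\pi/2$ is sharp. By (9), we can choose $m_1$, of order $\gamma$, so that the first-order part of $D_0$ is $\gamma K$ times any Fourier partial sum of $2/\pi-|\sin\omega t_0|$. These sums converge uniformly. Hence every ratio $\gamma/\delta<\pi R_0/2$ is attained, with both wells protected, for sufficiently small $\delta$. The use of superharmonics to protect one well or both follows Lenci and Rega [5], who shaped the external force.

The Theorem concerns the homoclinic threshold of the saddle, as does [3]. It does not exclude chaotic motion attached to resonances inside the protected well, and we have not estimated $\gamma_0$ numerically.
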